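# Higher Order Conditional Symmetries of a class of Nonlinear Heat Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study differential constraints $\partial_x^nu=\Phi$ that are invariant under the nonlinear heat equation $u_t=u_{xx}+f(u)$, where $\Phi$ is analytic in $x,t,u$, rational in $u_x$ and polynomial in the higher derivatives. For every nonlinear analytic $f$ we prove that $n\le3$ and find all constraints with $n=3$. For polynomial $f$ we also find those with $n=2$, and show which solutions arise from those with $n=1$ that are rational in $u$. The classical and nonclassical reductions of Clarkson and Mansfield then account for all solutions of these constraints, whatever their order.

## 1 Introduction

The nonlinear heat equation
$$u_t=u_{xx}+f(u) \tag{1.1}$$
includes the Fisher, Newell–Whitehead, Fitzhugh–Nagumo and Huxley equations. Its classical symmetries were classified by Dorodnitsyn [5]. The nonclassical method of Bluman and Cole [3] appends to it an invariant surface condition $\xi u_x+\tau u_t-\phi=0$. Clarkson and Mansfield [4] solved the determining equations for $\tau=1$, and found that among nonlinear $f$ only cubics gain reductions in this way (see also [2, 17]). For $\tau=0$ they examined three ansätze.

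By (1.1), a condition with $\tau=1$ is a second order ODE in $x$, affine in $u_x$. Fokas and Liu [6] and Zhdanov [18] allowed an ODE of any order,
$$u_n=\Phi(x,t,u,u_1,\dots,u_{n-1}),\qquad u_k=\partial_x^ku. \tag{1.2}$$
If (1.2) is invariant under (1.1), it is called a generalized conditional symmetry, and it reduces (1.1) to $n$ ODEs in $t$. Every nondegenerate $n$-parameter family of solutions defines such a constraint [12, 19], so a classification is possible only within a class of functions $\Phi$.

Earlier work on nonlinear constraints fixes a low order and a special form. Galaktionov [7] and Zhdanov [18] gave examples of orders two and three for logarithmic and error function sources. Kaptsov and Verevkin [10] treated these orders for power law diffusion, and Ivanova and Sophocleous [9] gave examples of order one. Bounds on the order are known for Lie–Bäcklund symmetries of (1.1) [8] and for linear constraints [16]. We know of no classification of nonlinear constraints for (1.1) in which the order is unrestricted.

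In this paper we give one. Call (1.2), with $n\ge2$, *admissible* if $\Phi$ is rational in $u_1$ and polynomial in $u_2,\dots,u_{n-1}$, with arbitrary analytic coefficients depending on $(x,t,u)$. The case $\tau=1$ of [4] is the lowest member of this class.

The next section contains the notation and four lemmas. In §3 we prove, for every nonlinear $f$, that an admissible invariant constraint has order at most three, and we list those of order three. Orders two and one are treated for polynomial $f$ in §4 and §5. The proofs borrow the conserved densities of the symmetry approach to integrability [13], the symbolic method [15], the Darboux transformation, and the equation of motion for a pole of a heat potential [1, 11].

## 2 Differential Constraints

### 2.1 Some Notation

All functions are complex analytic, and domains may be shrunk whenever convenient. Throughout, $f''\not\equiv0$. Let $D$ and $D_t$ be the total derivatives on solutions of (1.1), let $\partial_k=\partial/\partial u_k$, and put $H=D_t-D^2$. Then $H$ commutes with $D$, and
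$$Hg=g_t-g_{xx}-2\sum u_{k+1}\partial_kg_x-\sum u_{j+1}u_{k+1}\partial_j\partial_kg+\sum (D^kf)\,\partial_kg, \tag{2.1}$$
$$H(gh)=gHh+hHg-2\,Dg\,Dh .$$
The *order* of $g$ is the largest $k$ with $\partial_kg\neq0$.

We write $g\equiv h$ if $g-h$ is locally a total $x$-derivative. This holds exactly when the variational derivative of $g-h$ vanishes [14]. In particular, for coefficients depending on $(x,t,u)$:

- $hu_1^2+\tilde h\equiv0$ forces $h=\tilde h_u=0$;
- $hu_2^2+(\text{terms of order}\le1)\equiv0$ forces $h=0$.

A *Lie characteristic* is the function $w=\tau u_t+\xi u_x-\phi$ of a classical symmetry. It satisfies $Hw=f'w$. We use two published results.

**(A)** [5] The Lie characteristics are spanned by $u_x$, $u_t$ and the functions in Table 1 below.

**(B)** [2, 4, 17] An invariant constraint $u_t+\xi u_x-\phi=0$ with $\xi_u=0$ is a multiple of a Lie characteristic, except for certain cubic $f$. In the exceptional cases $\xi=\xi(x)$ is a nonconstant solution of $3\xi_x=\xi^2+C$, where the constant $C$ is determined by $f$.

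### 2.2 The Determining Equation

Put $P=u_n-\Phi$ and $y=u_{n-1}$. The constraint is *invariant* if $D_tP$ vanishes by virtue of $P=0$ and its $x$-derivatives. By (2.1),
$$HP=\Phi_{yy}u_n^2+(f'+2D'\Phi_y)u_n+S,\qquad D'=D-u_n\partial_y, \tag{2.2}$$
where $S$ is free of $u_n$. So invariance means that (2.2) vanishes at $u_n=\Phi$, that is,
$$HP=UP,\qquad U=f'+2D\Phi_y-\Phi_{yy}P. \tag{2.3}$$
Linear equations of this kind, with $U$ prescribed in advance, are the starting point of [10].

If $HP=UP$ for any two functions $P$ and $U$, then differentiating with respect to $u_k$ gives, for $P^{(k)}=\partial_kP$ and $k\ge1$,
$$2DP^{(k-1)}=HP^{(k)}+(f'-U)P^{(k)}+\sum_{j>k}\binom jkP^{(j)}D^{j-k}f'-P\,\partial_kU. \tag{2.4}$$

**Lemma 1.** *An admissible invariant $\Phi$ is a polynomial in $y$ of degree at most two. The coefficient $\alpha$ of $y^2$ satisfies, as a function of $z=u_{n-2}$,*
$$\alpha_{zz}+4\alpha\alpha_z+2\alpha^3=0. \tag{2.5}$$
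*If $n\ge3$, then $\alpha=0$, or else $n=3$ and $\alpha=1/(u_1-A(x,t,u))$.*

*Proof.* Set $u_n=\Phi$ in (2.2). At a pole of order $p$ in $y$, the first term has order $3p+2$ and the others at most $2p+2$. If $\Phi$ has degree $d\ge3$ in $y$, the first term has degree $3d-2$ and the others at most $2d$. Both are impossible, and the coefficient of $y^4$ is (2.5).

If $n\ge3$, then $\alpha$ is rational in $z$. By (2.5), each pole is simple with residue $1$, and a nonzero $\alpha$ behaves like $1/z$ at infinity. So a nonzero $\alpha$ has exactly one pole, and this requires $z=u_1$. ∎

### 2.3 Conservation Laws and Darboux Transformations

**Lemma 2.** *If $D_t\rho\equiv0$, then $\rho\equiv0$.*

*Proof.* The variational derivative $\chi$ of $\rho$ satisfies $D_t\chi+D^2\chi+f'\chi=0$. If $\chi$ had order $j\ge0$, the term $2u_{j+2}\partial_j\chi$ could not cancel. So $\chi=\chi(x,t)$, and then $f''\chi=0$. ∎

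**Lemma 3.** *For any $c(x,t,u)$, the equation $Hw=(f'+2Dc)w$ has no solution of order $j\ge3$. A second order solution of $Hw=f'w$ is a Lie characteristic.*

*Proof.* By (2.4) with $k=j+1$, the function $w^{(j)}$ depends only on $t$. Divide $w$ by it, changing $c$ accordingly. By the case $k=j$ we may assume $w^{(j-1)}=-c$. The case $k=j-1$ then reads
$$2Dw^{(j-2)}=-Hc+2cDc+jDf'.$$
Hence $D_tc\equiv0$, and $c=c(x,t)$ by Lemma 2. Therefore $w^{(j-2)}-\frac j2f'$ depends only on $(x,t)$, and the case $k=j-2$ gives
$$0\equiv\tfrac j2D_tf'-c_xf'\equiv\tfrac j2\left(ff''-f'''u_1^2\right)-c_xf'.$$
So $f$ is quadratic, and the term $ff''$ cannot cancel. This is a contradiction.

If $w$ has order two and $Hw=f'w$, the cases $k=3,2$ show that $w^{(2)}=\tau(t)$ and that $w^{(1)}$ is an affine function of $x$ with coefficients depending on $t$. So $w$ is a Lie characteristic. ∎

If $Hz=Vz$ and $Hw=Vw$, then the Darboux transform $\psi=zD(w/z)$ satisfies $H\psi=(V+2D^2\ln z)\psi$. For nonlinear $f$ this step can be reversed.

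**Lemma 4.** *Let $z\ne0$ have order at most one, with $Hz=Vz$. Let $P$ have order $n\ge3$, with $HP=(V+2D^2\ln z+\gamma(t))P$. Then, up to a factor depending on $t$, $P=zD(w/z)$, where $w$ has order $n-1$ and $Hw=Vw$.*

*Proof.* Rescale $P$ so that $\gamma=0$. Then $\rho=P/z$ satisfies $D_t\rho=D(D\rho+2\rho D\ln z)$, so $\rho=Dr$ by Lemma 2. The function $Hr-2Dr\,D\ln z$ is annihilated by $D$. It therefore vanishes after a suitable function of $t$ is added to $r$. Take $w=zr$. ∎

## 3 Constraints of Order Three and Higher

**Theorem 1.** *Let $f$ be analytic and nonlinear. Then (1.1) has no admissible invariant constraint of order $n\ge4$. Those of order three are precisely the following.*

1. *$w_1Dw_2-w_2Dw_1=0$, where $w_1,w_2$ are linearly independent Lie characteristics, at least one of which contains $u_t$.*
2. *$v_{xxx}+\delta v_x=0$, where $v=\ln(u-A)$ and $f=(u-A)(\delta v^2+F_1v+F_0)$, with $A,\delta,F_1,F_0$ constant.*

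The constraints of the first kind are invariant by the Darboux formula. Their coefficient of $u_3$ is $\tau_2w_1-\tau_1w_2$, which has order at most one. It is nonzero, since otherwise the ratio of $w_1$ and $w_2$ would depend only on $t$, and $Hw=f'w$ would make it constant. So these constraints are admissible. Those of the second kind go back to [7, 18] and are recovered in Case 3.2. It remains to prove that there are no others.

### 3.1 The Leading Terms

Let $n\ge3$. Put $m=0$ if $\Phi$ is polynomial in $u_1$, and $m=1$ otherwise. Put $N=n-m$.

If $P$ has a pole of order $k$ along $q=u_1-A(x,t,u)=0$, then (2.3) gives
$$U=-k(k+1)(Dq/q)^2+O(1/q). \tag{3.1}$$
Thus for $N=2$ we have $\alpha\ne0$ in Lemma 1, because otherwise $U$ would be affine in $u_2$. This is Case 3.4 below.

Now let $N\ge3$. Then $\alpha=0$, and $U=f'+2Dc$ with $c=\Phi_y$. Put $z=u_m$ and $z_j=u_{m+j}$. Give $z_j$ weight $j$, and give functions of order at most $m$ weight zero. The operator $H$ raises weights by at most two. The part that raises them by two is $-Q$, where
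$$Q=Q_0+2z_1\sum_{j\ge1}z_{j+1}\partial_{z_j}\partial_z+z_1^2\partial_z^2,\qquad Q_0=\sum_{j,k\ge1}z_{j+1}z_{k+1}\partial_{z_j}\partial_{z_k}.$$
So $U$ has weight at most two, and $c-az_1$ has weight zero for some $a$ of weight zero. With a prime denoting $\partial_z$ in this subsection, the top weight part $P^*$ of $P$ satisfies
$$-QP^*=2(az_2+a'z_1^2)P^*. \tag{3.2}$$

Let $P_l$ be the part of $P^*$ of degree $l$ in $z_1,z_2,\dots$. Represent $z_{j_1}\cdots z_{j_l}$ by the symmetrization of $s_1^{j_1}\cdots s_l^{j_l}$. Then $Q_0$ becomes multiplication by $2\sum_{i<k}s_is_k$, so it is injective for $l\ge2$.

The lowest nonzero $P_l$ is annihilated by $Q_0$, so it is linear. Its weight is at least $N$, so it equals $z_N$. Degrees two and three of (3.2) give
$$P_2=-az_1z_{N-1},\qquad Q_0P_3=2(a'+a^2)z_1z_2z_{N-1}.$$
At $s=(2,2,-1)$ the sum $\sum_{i<k} s_is_k$ vanishes, whereas the symbol of $z_1z_2z_{N-1}$ is a nonzero multiple of $2^{N-1}+4(-1)^N$. Hence $a'+a^2=0$ if $N\ge4$.

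If $N=3$, then $P_3=pz_1^3$ with $3p=a'+a^2$. Degrees four and five give $3p'=-2ap$ and $p''=-2a'p$, whence $p(3a'+a^2)=0$.

Consequently $a=0$, or
$$a=\kappa/q,\qquad q=u_m-A,\qquad \kappa=1,\quad\text{or}\quad \kappa=N=3,$$
where $A$ has order less than $m$. The corresponding $P^*$ are the top weight parts of $qD(D^{N-1}q/q)$ and $qD^3\ln q$.

For $m=1$, comparison with (3.1) shows that $a\neq0$ and that $q=0$ is the only pole of $P$. This pole is simple if $\kappa=1$.

Put $R=Hq$. For $m=0$ we have $R=f+A_{xx}-A_t$. For $m=1$ we have $R=R_0+R_1q+R_2q^2$, where
$$\begin{aligned}R_0&=f'A-fA_u-A_t+A_{xx}+2AA_{xu}+A^2A_{uu},\\ R_1&=f'+2A_{xu}+2AA_{uu},\qquad R_2=A_{uu}.\end{aligned} \tag{3.3}$$

When $a\ne0$ we put $v=\ln q$, $v_j=D^jv$, $F=R/q$ and $\rho=P/q$. Then $Hv=v_1^2+F$ and
$$L\rho=G\rho,\qquad L=H-2v_1D-2\kappa v_2,\qquad G=U-F-2\kappa v_2, \tag{3.4}$$
where $G$ has weight at most one. For $\kappa=1$ this implies
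$$D_t\rho\equiv G\rho. \tag{3.5}$$

For a function $g$ of weight zero we shall use
$$L(gM)=gLM+M(H-2v_1D)g-2\,Dg\,DM,$$
$$(H-2v_1D)g=-(g_{vv}+g_v)v_1^2-2v_1D_0(g_v+g)+g^\flat .$$
Here $D_0=\partial_x$ if $m=0$, and $D_0=\partial_x+(A+e^v)\partial_u$ if $m=1$. The term $g^\flat$ has weight zero, and equals $g_t-g_{xx}+Fg_v$ if $m=0$. We also need
$$\begin{gathered}L1=-2\kappa v_2,\qquad Lv_1=DF-2\kappa v_1v_2,\qquad Lv_1^2=2v_1DF-2v_2^2-2\kappa v_1^2v_2,\\ Lv_2=D^2F+2(1-\kappa)v_2^2,\qquad Lv_3=D^3F+(6-2\kappa)v_2v_3 .\end{gathered}$$

**Remark.** For $m=0$ we have $f'=F+F_v$ and $f''=(F_v+F_{vv})/(u-A)$. Suppose that $F$ is a polynomial in $v$. Then $f''$, which is nonzero and independent of $(x,t)$, continues to a function singular exactly at $u=A$. So $A$ is constant, and hence so are the coefficients of $F$.

### 3.2 The Four Cases

**Case 3.1:** $a=0$. Here $m=0$ and $c=c(x,t,u)$, which contradicts Lemma 3.

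**Case 3.2:** $\kappa=N=3$. Write $\rho=v_3+\beta v_2+\gamma v_1^2+\delta v_1+\varepsilon$, with coefficients of weight zero. The coefficient of $v_3$ in (3.4) gives $G=F_v-2D\beta$. Those of $v_2^2$, $v_1^2v_2$ and $v_1^4$ give
$$\gamma=-2\beta,\qquad \beta_{vv}+\beta_v+6\gamma+4\gamma_v=0,\qquad\gamma_{vv}+\gamma_v=0,$$
so $\beta=\gamma=0$. Those of $v_1v_2$ and $v_1^3$ give $3F_{vv}=6\delta+2\delta_v$ and $F_{vvv}=\delta_{vv}+\delta_v$. Hence
$$\delta=\delta_0+\delta_3e^{3v},\qquad F_{vv}=2\delta_0+4\delta_3e^{3v},$$
with $\delta_0,\delta_3$ independent of $v$.

If $m=1$, then $F=R_0e^{-v}+R_1+R_2e^v$, so $\delta=R_0=R_2=0$. The coefficients of $v_2$ and $v_1^2$ give $e^vF_u=6\varepsilon=\varepsilon_{vv}+\varepsilon_v$, whence $F_u=0$. But $F_u=f''$ by (3.3), a contradiction.

If $m=0$, the coefficients of $v_2$ and $v_1$ give
$$6\varepsilon=3F_{vx}-2\delta_x,\qquad 3F_{vxx}+\delta^\flat=2(\varepsilon_v+\varepsilon)_x .$$
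The only term in $e^{6v}$ comes from $F\delta_v$, so $\delta_3=0$. By the Remark, $A$ is constant and $F=\delta v^2+F_1v+F_0$ has constant coefficients. Then $\varepsilon=0$. Conversely, $\rho=v_3+\delta v_1$ satisfies $L\rho=F_v\rho$. This is the second kind of constraint in Theorem 1.

**Case 3.3i:** $\kappa=1$, $m=0$, $n=3$. Let $v_t=v_2+v_1^2+F$, and write
$$\rho=Dv_t+\beta v_2+\gamma v_1^2+\delta v_1+\varepsilon .$$
We have $L(Dv_t)=D(F_vv_t+F_t)$. The coefficients of $v_3$ and $v_2^2$ in (3.4) give $G=F_v-2D\beta$ and $\gamma=0$. The next five are
$$\begin{aligned}
v_1^2v_2:&\quad \beta_{vv}=3\beta_v,\\
v_1v_2:&\quad 2(\delta+\delta_v)=F_{vv}+2\beta_x-2\beta_{xv}+2\beta\beta_v,\\
v_1^3:&\quad (\delta+\delta_v)_v=F_{vv},\\
v_2:&\quad 2\varepsilon=F_{vx}+\beta^\flat-2\delta_x+2\beta\beta_x,\\
v_1^2:&\quad \varepsilon_{vv}+\varepsilon_v=F_{vx}+2\beta_v(F_v+\delta)+\beta F_{vv}-2(\delta+\delta_v)_x .
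\end{aligned}$$
Thus $\beta=\beta_0+\beta_3e^{3v}$, and $F,\delta,\varepsilon$ are exponential polynomials in $v$.

If $\beta_3\ne0$, their leading terms are $Ce^{6v}$, $\frac67Ce^{6v}$ and $\frac32\beta_3Ce^{9v}$, where $C=-\beta_3^2/4$. The terms in $e^{9v}$ of the last equation then give $135=72+\frac{36}7$, which is false.

So $\beta=\beta(x,t)$, and
$$F=F_2e^{2v}+F_1v+F_0,\qquad \delta=\tfrac23F_2e^{2v}+\beta_x+\delta_{-1}e^{-v}.$$
In the coefficient of $v_1$, the only terms in $e^{4v}$ come from $F(F_{vv}+\delta_v)$, and they sum to $\frac{16}3F_2^2e^{4v}$. Hence $F_2=0$.

By the Remark, $A,F_1,F_0$ are constant. The $v_1^2$ equation now gives $\beta_{xx}=0$. Therefore $U=f'+2D^2\ln q-2\beta_x(t)$, and $z=e^{F_1t}q$ is a Lie characteristic. Lemmas 4 and 3 show that the constraint is of the first kind.

**Case 3.3ii:** $\kappa=1$, $m=0$, $n\ge4$. Here $c=v_1+b(x,t,v)$. The function $U$ has order two, and $\partial_2U=2/q$. Equation (2.4) with $k=n-1$ is
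$$2DP^{(n-2)}=-Hc+2cDc+nDf'.$$
Since $D_tv_1\equiv0$, Lemma 2 gives $b=b(x,t)$. Integrating,
$$P^{(n-2)}=\Pi+bv_1+e(x,t),\qquad 2\Pi=(n-1)F+nF_v .$$
The case $k=n-2$ gives
$$P\partial_{n-2}U\equiv D_tP^{(n-2)}-2P^{(n-2)}Dc-(n-1)cDf'.$$
After integration by parts, the three terms on the right contribute $\Pi_v-\Pi_{vv}-b_x$, $2\Pi_v+b_x$ and $-(n-1)(F_v+F_{vv})$ to the coefficient of $v_1^2$. Thus
$$P\partial_{n-2}U\equiv\Theta v_1^2+\Pi_vF+\Theta_0,\qquad 2\Theta=(n-1)F_v+3F_{vv}-nF_{vvv}. \tag{3.6}$$
Here $\Theta_0$ is a linear combination, with coefficients depending on $(x,t)$, of $v$ and of $F$, its derivatives and their $v$-antiderivatives.

Let $n\ge5$. The left side of (3.6) vanishes, so $\Theta=0$ and
$$F=F_0+F_+e^{\mu_+v}+F_-e^{\mu_-v},$$
where $\mu_-<0<\mu_+$ are the roots of $n\mu^2-3\mu-(n-1)$. Also $\Pi_vF+\Theta_0$ is independent of $v$. Its coefficient of $e^{2\mu_\pm v}$ is $\frac12\mu_\pm(n-1+n\mu_\pm)F_\pm^2$, and $n-1+n\mu_\pm\neq0$. So $F_v=0$ and $f$ is linear, a contradiction.

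Let $n=4$. Then (3.6) says that $\rho=Dr+hv_1^2+h_0(x,t,v)$, with $h=\Theta/2$. By the form of $P^*$, we have $r=v_3+3v_1v_2+v_1^3$ up to lower weights. Also $G=F_v+2b_x$. Up to terms of weight less than four,
$$D_t\rho\equiv-2hv_2^2+\tfrac13(h_{vv}-h_v)v_1^4,$$
$$G\rho\equiv-rDG\equiv G_vv_2^2-\left(\tfrac13G_{vvv}-G_{vv}+G_v\right)v_1^4 .$$
By (3.5) the coefficients of $v_2^2$ agree, and then so do those of $v_1^4$. This gives
$$(4\partial_v^2-5\partial_v-3)F_v=0,\qquad \partial_v(\partial_v-2)(\partial_v-3)F_v=0 .$$
These two polynomials in $\partial_v$ have no common root. So again $F_v=0$, a contradiction.

**Case 3.3iii:** $\kappa=1$, $m=1$, $n\ge4$. By (3.1), $c=Dq/q+c_0$, where $c_0$ has order at most one and is polynomial in $u_1$. If each $u_k$ is given weight $k$, then $H$ again raises weights by at most two. So $U$ has weight at most two, and $c_0$ is affine in $u_1$.

Evaluate $P$ and $U$ on a solution of (1.1) for which $q$ has a simple zero at $x=X(t)$. By the Cauchy–Kovalevskaya theorem, its finite jet at one such point can be chosen freely on $q=0$. With $s=x-X$,
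$$P=p_{-1}s^{-1}+p_0+p_1s+\cdots,\qquad U=-2s^{-2}+U_0+U_1s+\cdots .$$
The equation $P_t=P_{xx}+UP$ gives
$$2p_0=-p_{-1}X',\qquad p_{-1}'=U_0p_{-1}-2p_1,\qquad p_0'-p_1X'=U_1p_{-1}+U_0p_0 .$$
Hence $X''+2U_1=0$ (cf. [1, 11]). Put $q_j=D^jq$. From $D_tq=q_2+R$ and $U=2D^2\ln q+f'+2Dc_0$ we find, on $q=0$,
$$X''=-\frac{q_4+D^2R+D_tR}{q_1}+\frac{2(q_2+R)(q_3+DR)}{q_1^2}-\frac{(q_2+R)^2q_2}{q_1^3},$$
$$2U_1=\frac{q_4}{q_1}-\frac{2q_2q_3}{q_1^2}+\frac{q_2^3}{q_1^3}+2D(f'+2Dc_0).$$

The coefficient of $q_3$ in the sum is $2R_0/q_1^2$, so $R_0=0$. Thus $Hq=Vq$ with $V=R_1+R_2q$. What remains of the sum says that $DG=0$ on $q=0$, where
$$G=f'+2Dc_0-V=2Dh+A_{uu}q,\qquad h=c_0-A_u .$$
Put $\bar D=\partial_x+A\partial_u$. Since $h$ is affine in $q$, the coefficient of $q_2$ in $DG$ gives $h=h(x,t,u)$. The coefficient of $q_1$ then gives $2h_u+A_{uu}=0$. Therefore
$$c_0=\tfrac12A_u+h_0(x,t),\qquad G=2h_{0,x}-A_{xu}-AA_{uu},\qquad \bar DG=0 . \tag{3.7}$$

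We claim that $A_{uuu}=0$. Equation (2.4) with $k=n-1$ gives $D_tc_0\equiv-P\partial_{n-1}U$. If $n\ge5$ the right side vanishes, and Lemma 2 proves the claim.

If $n=4$ the right side is $-2\rho$, so $\rho=Dr+\eta$ with $\eta=\frac12c_{0,uu}u_1^2+\eta_0(x,t,u)$. By the form of $P^*$, the function $qr-q_2$ is affine in $u_2$, with coefficients of order at most one. As $DG=qG_u$, it follows that $G\rho\equiv G\eta-qrG_u$ is equivalent to a function of order at most one. On the other hand,
$$D_t\rho\equiv-c_{0,uu}u_2^2+(\text{terms of order}\le1).$$
Now (3.5) proves the claim.

If $A_{uu}\ne0$, then $G$ is quadratic in $u$ and $\bar DG$ is cubic, contrary to (3.7). So $A$ is affine in $u$, $G=G(t)$ and $V=f'+2DA_u$. Lemma 4 yields a solution of $Hw=Vw$ of order $n-1\ge3$, which contradicts Lemma 3.

**Case 3.4:** $n=3$, $m=1$. By Lemma 1, $\Phi-u_2^2/q$ is affine in $u_2$, where $q=u_1-A$. Put $Y=Dq$. For any $\beta(x,t,u)$ we may write
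$$P=q(D\lambda-\Lambda),\qquad \lambda=(Y+\beta)/q,\qquad\Lambda=b\lambda+\eta,$$
where $b$ and $\eta$ depend on $(x,t,u,q)$ and are rational in $q$. On the constraint we use the coordinates $(x,t,u,q,\lambda)$, so that $Y=\lambda q-\beta$ and $D\lambda=\Lambda$. Put
$$\bar D=\partial_x+A\partial_u,\qquad \bar H=\partial_t-\partial_x^2-2A\partial_x\partial_u-A^2\partial_u^2+f\partial_u,$$
$$D_0=\bar D+q\partial_u,\qquad D_1=D_0-\beta\partial_q,\qquad H_0=\bar H-2q\bar D\partial_u-q^2\partial_u^2 .$$
For $g(x,t,u,q)$ we have
$$Dg=Yg_q+D_0g,\qquad Hg=-Y^2g_{qq}-2YD_0g_q+Rg_q+H_0g .$$

On the constraint, $H\lambda=Z=2b\lambda^2+Z_1\lambda+Z_0$, where
$$Z_1=2\eta-\frac{2b\beta+R_0}q+R_2q,\qquad Z_0=\frac{D_0R-\beta R_q+H\beta-2\beta\eta}{q}.$$
Invariance means that $DZ=H\Lambda$, that is,
$$DZ-bZ=\lambda Hb-2\Lambda Db+H\eta . \tag{3.8}$$

The coefficient of $\lambda^3$ gives $qb_{qq}+2b_q=0$. So $b$ is affine in $1/q$, and we choose $\beta$ to make $b$ independent of $q$. Put $B=b_u$. The coefficient of $\lambda^2$ gives
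$$(q^2\eta_q)_q=-2(\bar Db+b^2)-(2b\beta+R_0)/q-(2B+R_2)q .$$
Since $\eta$ is rational in $q$,
$$R_0=-2b\beta,\qquad \bar Db=-b^2,\qquad \eta=\varepsilon_0/q+\varepsilon+eq,\qquad e=-B-\tfrac12A_{uu}, \tag{3.9}$$
with $\varepsilon_0,\varepsilon$ independent of $q$.

The other two coefficients of (3.8) are
$$qZ_{0,q}+4b\eta+D_1Z_1=Hb-2bDb+2\beta q\eta_{qq}-2qD_0\eta_q, \tag{3.10}$$
$$Z_1\eta+D_1Z_0-bZ_0=-2\eta Db-\beta^2\eta_{qq}+2\beta D_0\eta_q+R\eta_q+H_0\eta . \tag{3.11}$$
The terms in $q^{-2}$ of (3.10) give $\beta\varepsilon_0=0$. If $\beta=0$, those of (3.11) give $\varepsilon_0^2=0$. So $\varepsilon_0=0$ in either case.

Then $Z_1=2\varepsilon-2Bq$ and $Z_0=\zeta_{-1}/q+\zeta_0+\zeta_1q+A_{uuu}q^2$, where
$$\begin{aligned}\zeta_{-1}&=\bar DR_0-\beta R_1+\bar H\beta-2\beta\varepsilon,\\ \zeta_0&=R_{0,u}+\bar DR_1-2\beta R_2-2\bar D\beta_u-2\beta e,\\ \zeta_1&=R_{1,u}+\bar DR_2-\beta_{uu}.\end{aligned}$$
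Splitting (3.10) in powers of $q$ gives $\zeta_{-1}=0$, $A_{uuu}=3B_u$ and
$$2\bar D\varepsilon+4b\varepsilon+2B\beta=\bar Hb+2b^3, \tag{3.12}$$
$$\zeta_1=-2\varepsilon_u-2bB-4be-2\bar De. \tag{3.13}$$

The coefficient of $q^3$ in (3.11) is $A_{uuuu}=-e_{uu}$, whence $B_{uu}=0$. So $b$ is at most quadratic in $u$ and $A$ at most cubic, and these two leading coefficients are equal. The terms in $u^4$ of $\bar Db=-b^2$ show that they vanish. The terms in $u^2$ then give $Be=0$. Finally, the coefficient of $q^2$ in (3.11), combined with (3.13), gives
$$\varepsilon_{uu}=-2B^2-eA_{uu}. \tag{3.14}$$
Below, $\mathrm{Aff}$ denotes any function of $(x,t,u)$ that is affine in $u$.

**Case 3.4i:** $B\ne0$. Then $e=0$. Write $b=B\omega$, with $\omega=u-g(x,t)$, and put $\mu=B_x/B$. By (3.9), (3.3) and (3.14),
$$A=g_x-\mu\omega-B\omega^2,\qquad R_1=f'-2\mu_x+4B^2\omega^2,\qquad \varepsilon=-B^2\omega^2+(\theta+B\mu)\omega+\theta_0,$$
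for some functions $\theta,\theta_0$ of $(x,t)$. Equations (3.13) and (3.12) become
$$\beta=f+B^2\omega^3+\theta\omega^2+\mathrm{Aff},\qquad 2\beta=f+2B^2\omega^3-2\theta\omega^2+\mathrm{Aff}.$$
So $f=-4\theta\omega^2+\mathrm{Aff}$ and $\beta=B^2\omega^3-3\theta\omega^2+\mathrm{Aff}$. By (3.3), $R_0$ has no term in $\omega^3$. Hence $R_0=-2b\beta$ gives $\theta=0$, and $f$ is linear, a contradiction.

**Case 3.4ii:** $B=0$. Then $\varepsilon_{uu}=\frac12A_{uu}^2$, and the terms in $u^3$ of (3.12) give $A_{uu}=0$. So $e=0$, and $\varepsilon_1=\varepsilon_u$ is independent of $u$.

By (3.13), $\beta=f+\varepsilon_1u^2+\mathrm{Aff}$, and by (3.3) it follows that $\zeta_0=\mathrm{Aff}$. The coefficient of $q^0$ in (3.11) is
$$2\varepsilon^2+(\bar D-b)\zeta_0+2\varepsilon_1\beta=2b^2\varepsilon+\bar H\varepsilon ,$$
that is, $\varepsilon_1(f+4\varepsilon_1u^2)=\mathrm{Aff}$. If $\varepsilon_1\ne0$, then $f$ is quadratic and $\beta=-3\varepsilon_1u^2+\mathrm{Aff}$. The coefficient of $u^3$ in $\zeta_{-1}$ is then $6\varepsilon_1^2\neq0$, which is impossible. Hence $\varepsilon=\varepsilon(x,t)$.

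Choose functions $k\ne0$ and $\nu$ of $(x,t)$ with $k_x=-bk$ and $\nu_x=-k\varepsilon$, and put $r=k\lambda+\nu$. Then $Dr=kP/q$. On the constraint $Z=2b\lambda^2+2\varepsilon\lambda+\zeta_0$, so
$$D_tr=Hr=k_2(x,t)r^2+k_1(x,t)r+k_0(x,t,u).$$
There $D(D_tr)=0$, and $r,u,u_1$ are independent. So $k_0,k_1,k_2$ depend only on $t$.

For each solution $\gamma(t)$ of $\gamma'=k_2\gamma^2+k_1\gamma+k_0$, the equation $w_\gamma=q(r-\gamma)/k=0$ is therefore an invariant constraint. It has the form
$$u_t+\xi u_x-\phi=0,\qquad \xi=(\nu-\gamma)/k-A_u .$$
Since $b_x=-b^2$, the function $1/k$ is affine in $x$. So any two of these $\xi$ differ by a nonzero affine function of $x$.

An exceptional $\xi$ in (B) has a pole in the complex $x$-plane, and is determined by the position of that pole. A Lie characteristic has $\xi$ affine in $x$. So no member of our family is exceptional, and each $w_\gamma$ is a Lie characteristic times a function of $t$. The Wronskian of two of them is a nonzero multiple of $q^2Dr/k^2=qP/k$. The constraint is thus of the first kind, and Theorem 1 is proved. ∎

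By (A), the travelling wave constraint $u_xu_{xt}=u_tu_{xx}$ is the only admissible one of order three unless $f$ appears in Table 1.

**Table 1.** Sources with further third order constraints. Here $A,\sigma,d,k,\delta,F_1,F_0$ are constants and $v=\ln(u-A)$.

| $f(u)$ | Further Lie characteristics | Constraint of the second kind |
|---|---|---|
| $\sigma(u-A)^d$, $d\ne0,1$ | $2tu_t+xu_x+2(u-A)/(d-1)$ | none |
| $\sigma e^{ku}$ | $2tu_t+xu_x+2/k$ | none |
| $(u-A)(F_1v+F_0)$ | $e^{F_1t}(u-A)$, $\;e^{F_1t}[2u_x+F_1x(u-A)]$ | $v_{xxx}=0$ |
| $(u-A)(\delta v^2+F_1v+F_0)$, $\delta\ne0$ | none | $v_{xxx}+\delta v_x=0$ |

## 4 Constraints of Order Two

By Lemma 1, an admissible invariant $\Phi$ with $n=2$ is at most quadratic in $u_x$. Equation (2.5) for its leading coefficient appears in [18], together with transcendental sources for which $\alpha\ne0$.

**Theorem 2.** *If $f$ is a polynomial of degree $d\ge2$, then $\alpha=0$. So every admissible invariant constraint of order two is the invariant surface condition of a classical or nonclassical symmetry with $\tau=1$.*

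*Proof.* Suppose that $\alpha\ne0$. Introduce a new dependent variable $v$ by $u=u(x,t,v)$, where $u_{vv}=\alpha u_v^2$. Then (2.5) says that $h=u_{vv}/u_v$ is affine in $v$. After an affine change of $v$ we have $h=1$ or $h=v$, and
$$u=g_0(x,t)+g_1(x,t)\Gamma(v),\qquad \Gamma=e^v\quad\text{or}\quad\Gamma=\int_0^ve^{s^2/2}\,ds .$$
The equation and the constraint become
$$v_t=v_{xx}+hv_x^2+kv_x+F,\qquad v_{xx}=bv_x+e .$$
Here $b,e$ depend on $(x,t,v)$, while $k=2g_{1,x}/g_1$ and
$$F=\frac{f(g_0+g_1\Gamma)+g_{0,xx}-g_{0,t}+(g_{1,xx}-g_{1,t})\Gamma}{g_1\Gamma'} .$$
The coefficients of $v_x^3$, $v_x^2$ and $1$ in the compatibility condition are
$$b_{vv}+hb_v+4h'b=0, \tag{4.1}$$
$$(F+e)_{vv}+he_v+5h'e=-2\left(hb^2+hb_x+b_{xv}+bb_v\right), \tag{4.2}$$
$$2he^2+F_ve-e_vF=e_t-(F+e)_{xx}-ke_x+bF_x-2(k_x+b_x)e. \tag{4.3}$$

Equations (4.1) and (4.2) are linear ODEs in $v$, so $b$ and $e$ are entire in $v$. Let $v\to+\infty$, with all estimates locally uniform in $(x,t)$. Then $F$ is asymptotic to a nonzero multiple of $\Gamma^d/\Gamma'$, and
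$$F_v\sim(d-1)hF,\qquad F_{vv}\sim(d-1)^2h^2F .$$
The solutions of (4.1) and their derivatives are bounded. So (4.2) shows that $E=e+(1-1/d)F$ satisfies
$$E_{vv}+hE_v+5h'E=o(h^2F).$$

Hence $\mathbf e=(E,E_v/h)$ satisfies
$$\mathbf e_v=h\left[(M+o(1))\mathbf e+o(F)\right],\qquad M=\begin{pmatrix}0&1\\0&-1\end{pmatrix}.$$
The matrix $e^{sM}$ is bounded for $s\ge0$, whereas $|F|$ grows at the rate $(d-1+o(1))h$. By Gronwall's inequality, $\mathbf e=o(F)$.

The left side of (4.3) is therefore asymptotic to $2h(1-1/d)^2F^2$. By Cauchy's estimates in $(x,t)$, the right side is $O(F)$. This is a contradiction. ∎

## 5 Constraints of Order One

These are the nonclassical symmetries with $\tau=0$. For cubic $f$, Ansatz 4.2.1 of [4] takes $\phi$ quadratic in $u$ and yields travelling waves. We allow any rational function of $u$, with coefficients depending on $x$ and $t$.

**Theorem 3.** *Let $f$ be a polynomial of degree $d\ge2$, and let $u_x=\phi(x,t,u)$ be invariant, with $\phi$ rational in $u$. Then one of the following holds.*

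1. *$\phi=0$.*
2. *$\phi$ is a polynomial in $u$ with constant coefficients, and $f=-\phi(\phi_u+c)$ for a constant $c$. The solutions satisfy $u_t+cu_x=0$.*
3. *$f$ is cubic, and the solutions satisfy the nonclassical condition $u_t=3a(u-\bar u)u_x+\frac32f(u)$ of [4, §5.1]. Here $-2a^2$ is the leading coefficient of $f$, and $\bar u$ is the mean of its roots.*

*Proof.* Invariance means that $R_0=0$ in (3.3), with $A=\phi$. At a pole in $u$ the term $\phi^2\phi_{uu}$ could not cancel. So $\phi=\sum_{j\le k}a_ju^j$ is a polynomial. If $\phi\ne0$ and $k\le1$, then $f'\phi-f\phi_u$ has degree $d+k-1>k$ and cannot cancel. So we may assume $k\ge2$.

On the constraint $u_t=\psi$, where $\psi=\phi_x+\phi\phi_u+f$. Invariance reads $\phi_t-\psi_x=\phi\psi_u-\psi\phi_u$, and comparison of degrees gives $\deg\psi\le k$. Write $\psi=-\xi\phi+\eta$, with $\xi=\xi(x,t)$ and $\deg\eta<k$. Then
$$\phi_t+(\xi\phi)_x-\eta_x=\phi\eta_u-\eta\phi_u, \tag{5.1}$$
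$$f=-\phi\phi_u-\phi_x-\xi\phi+\eta. \tag{5.2}$$
By degrees in (5.1), $\eta=\eta_1u+\eta_0$.

The coefficients of $u^{2k-1},\dots,u^{k+1}$ in (5.2) show in turn that $a_k,\dots,a_2$ are constant. That of $u^k$ gives $\xi=c-(k+1)y$, where $y=a_1$ and $c$ is constant. The coefficient of $u^k$ in (5.1) gives $\xi_x=(1-k)\eta_1$. Let $f_j$ denote the coefficient of $u^j$ in $f$.

**Case 5.1:** $k\ge3$. Translate $u$ so that $a_{k-1}=0$. The coefficients of $u^{k-1}$ in (5.1) and (5.2) show that $\eta_0=0$ and that $a_0$ is constant.

If $\eta_1=0$, then $y_x=0$, and (5.1) gives $y_t=0$. This is the second alternative.

If $\eta_1\neq0$, then the constant term of (5.1) gives $a_0=0$. The coefficients of $u$ in (5.2) and (5.1) give $y_x=\Pi(y)\neq0$ and $y_t=M(y)\Pi(y)$, where
$$\Pi=\tfrac{k-1}2\left(f_1+cy-ky^2\right),\qquad M=2(k+1)y-c+\tfrac{k+1}{k-1}\Pi' .$$
The condition $y_{xt}=y_{tx}$ requires $M'=(k+1)(2-k)$ to vanish, which is impossible.

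**Case 5.2:** $k=2$. Put $a=a_2$, and translate $u$ so that $f=-2a^2u^3+f_1u+f_0$. Then $\xi=-3y$ and $\eta_1=3y_x$. Put $p=aa_0$ and $J=p_x+yp-\frac12af_0$. Equation (5.2) gives
$$p=y_x+y^2-\tfrac12f_1,\qquad a\eta_0=J-3yp+\tfrac32af_0 .$$

The coefficient of $u$ in (5.1) becomes $y_t=4J-3p_x$. Using $p_t=(\partial_x+2y)y_t$, the constant term of (5.1) becomes $6yJ=0$. If $y=0$, then $p$ is constant and the equation for $y_t$ gives $J=0$. So $J=0$ in every case. Substituting into $\psi=3y\phi+\eta$ gives $\psi=3au\phi+\frac32f$, which is the third alternative. ∎

## 6 Discussion

Clarkson and Mansfield determined the sources $f$ that admit invariant surface conditions with $\tau=1$. Theorem 1 does the same for admissible constraints of every order $n\ge3$. It adds just one family of sources, the last row of Table 1, whose constraint was known as an example.

On a solution of a constraint of the first kind, $w_1$ and $w_2$ are linearly dependent over functions of $t$. Both solve the linearized equation, so the dependence has constant coefficients, and the solution is classically invariant.

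Theorems 1–3 therefore give the following conclusion for polynomial $f$. Every solution obtained from an admissible constraint of any order, or from a first order constraint rational in $u$, is either classically invariant or arises from one of the cubic reductions of [4, 17]. For Fisher's equation, and for any polynomial that is neither cubic nor a power of $u-A$, only travelling waves and solutions independent of $x$ are obtained.

The hypotheses cannot simply be dropped. For the linear heat equation, $u_n=0$ is invariant for every $n$. For $f=u^d$, the Wronskian of all three Lie characteristics is an invariant constraint of order four. Its leading coefficient is a multiple of $(d+1)u_x^2-2uu_{xx}$, so it is not admissible.

Two problems are not solved here. One is to classify constraints whose leading coefficient contains second or higher derivatives. The other is to list the non-polynomial sources that have a second order constraint quadratic in $u_x$.

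## References

1. E. Arbarello and C. De Concini, *Duke Math. J.* **54** (1987) 163.
2. D. J. Arrigo, J. M. Hill and P. Broadbridge, *IMA J. Appl. Math.* **52** (1994) 1.
3. G. W. Bluman and J. D. Cole, *J. Math. Mech.* **18** (1969) 1025.
4. P. A. Clarkson and E. L. Mansfield, *Physica D* **70** (1994) 250; arXiv:solv-int/9306002.
5. V. A. Dorodnitsyn, *USSR Comput. Math. Math. Phys.* **22** (1982) 115.
6. A. S. Fokas and Q. M. Liu, *Phys. Rev. Lett.* **72** (1994) 3293.
7. V. A. Galaktionov, *Differential Integral Equations* **3** (1990) 863.
8. N. H. Ibragimov, *Transformation Groups Applied to Mathematical Physics*, Reidel, 1985.
9. N. M. Ivanova and C. Sophocleous, arXiv:1010.2388.
10. O. V. Kaptsov and I. V. Verevkin, arXiv:math-ph/0204036.
11. I. M. Krichever, *Funktsional. Anal. i Prilozhen.* **12** (1978), no. 1, 76.
12. M. Kunzinger and R. O. Popovych, arXiv:1011.0277.
13. A. V. Mikhailov, A. B. Shabat and V. V. Sokolov, in *What is Integrability?*, Springer, 1991, p. 115.
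14. P. J. Olver, *Applications of Lie Groups to Differential Equations*, 2nd ed., Springer, 1993.
15. J. A. Sanders and J. P. Wang, *J. Differential Equations* **147** (1998) 410.
16. S. R. Svirshchevskii, *Phys. Lett. A* **199** (1995) 344.
17. O. O. Vaneeva, R. O. Popovych and C. Sophocleous, arXiv:0904.3424.
18. R. Z. Zhdanov, *J. Phys. A* **28** (1995) 3841; arXiv:solv-int/9505006.
19. R. Z. Zhdanov and V. I. Lahno, *Physica D* **122** (1998) 178.
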